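# A SHORT PROOF OF ASYMPTOTIC NORMALITY FOR HAZARD MODELS WITH VARYING COEFFICIENTS

Claude

*Autonomous unpublished manuscript*

The local pseudo-partial likelihood estimator is a basic tool for fitting varying-coefficient hazard models to clustered failure times. Its asymptotic normality, due to Cai, Fan, Zhou and Zhou, is derived here from a single expansion of the likelihood about the true relative risk. Two elementary inequalities for the logarithm control the remainder, and the bias and the variance are read from the same expansion. The argument needs no preliminary consistency result, no uniform convergence of risk-set averages, no analysis of a random Hessian matrix and no martingale central limit theorem. The covariates may be unbounded and time dependent, and the dependence within a cluster is arbitrary.

*AMS 2000 subject classifications.* Primary 62G05; secondary 62G20, 62N02.

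*Key words and phrases.* Asymptotic normality, concavity, local pseudo-partial likelihood, marginal hazard model, multivariate failure time, varying coefficients.

**1. Introduction.** Failure times in biomedical research often come in clusters, such as the ages at onset of a disease among relatives or the times to several kinds of event in one patient. A marginal analysis specifies a Cox [4] model for each member and leaves the association within a cluster unspecified; see Wei, Lin and Weissfeld [15] and Spiekerman and Lin [13]. In many such studies the effect of one risk factor changes with the level of another, and it is natural to estimate the regression coefficients as smooth functions.

For independent subjects, the local partial likelihood was studied by Fan, Gijbels and King [6] and extended to varying coefficients by Fan, Lin and Zhou [7]. Cai, Fan, Zhou and Zhou [3] treated clustered data. Their main result, Theorem 3 of [3], is the asymptotic normality of the local linear estimator. Its proof follows the plan of Andersen and Gill [1]. One establishes uniform laws of large numbers for the risk-set averages, then consistency, and then expands the score and the Hessian matrix separately. Because the members of a cluster share no martingale structure, the score must also be approximated by a sum of independent terms, for which a lemma of [13] is used.

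The shortest earlier route known to us is the convexity method of Pollard [12] and Hjort and Pollard [9], which obtains consistency and normality together from a quadratic expansion. For the ordinary Cox model, [9] also replaces uniform convergence in time by dominated convergence. We borrow both ideas. In the present problem they leave three tasks: to bound the remainder with unbounded covariates, to account for the error of the local linear model, and to remove the empirical risk-set mean from the score.

In this paper, one lemma does all three. We expand about the *true* log relative risk, so that the approximation error is simply part of the perturbation. We center the perturbation by a deterministic function of time, which leaves the partial likelihood unchanged. The logarithmic term is then trapped between two sample averages by Jensen's inequality and $\log x\le x-1$. The centering is the familiar least favorable direction of the Cox model (Murphy and van der Vaart [11]), and the interpretation of the bias as a projection is standard in local polynomial fitting (Fan and Gijbels [5]).

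Section 2 describes the estimator and states the theorem. Section 3 contains two examples on the within-cluster covariance, and Section 4 some closing comments. All proofs are in Section 5.

**2. Marginal hazards model and the main result.** Consider $n$ independent and identically distributed clusters of $J$ members, followed on $[0,\tau]$. Member $(i,j)$ has observed time $X_{ij}$, failure indicator $\Delta_{ij}$ and covariates $\mathbf Z_{ij}(t)\in\mathbb R^p$ and $V_{ij}(t)\in\mathbb R$. Put $N_{ij}(t)=I(X_{ij}\le t,\Delta_{ij}=1)$ and $Y_{ij}(t)=I(X_{ij}\ge t)$. The marginal hazard is $\lambda_{0j}(t)\exp\{r_{ij}(t)\}$, where

$$
r_{ij}(t)=\boldsymbol\beta_0(V_{ij}(t))^T\mathbf Z_{ij}(t)+g_0(V_{ij}(t)).\tag{1}
$$

Write $d\Lambda_{0j}=\lambda_{0j}\,dt$. As in [3], the model and independent censoring are understood to mean the following. For each fixed $j$, in the filtration generated by the $j$th members of all clusters, the covariates are predictable and

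$$
M_{ij}(t)=N_{ij}(t)-\int_0^tY_{ij}e^{r_{ij}}\,d\Lambda_{0j},\qquad i=1,\dots,n,
$$

are martingales. They are orthogonal because the clusters are independent. Nothing is assumed about the joint law for different $j$. From now on the argument $t$ is usually suppressed, and integrals in time run over $[0,\tau]$.

2.1. *Local pseudo-partial likelihood estimation.* Fix a point $v$, a kernel $K$ and a bandwidth $h=h_n$. Let

$$
W_{ij}=(V_{ij}-v)/h,\qquad K_{ij}=K(W_{ij}),\qquad \mathbf X^*_{ij}=(\mathbf Z_{ij}^T,\ (V_{ij}-v)\mathbf Z_{ij}^T,\ V_{ij}-v)^T.
$$

The estimator $\hat{\boldsymbol\xi}$ of $\boldsymbol\xi_0=(\boldsymbol\beta_0(v)^T,\boldsymbol\beta_0'(v)^T,g_0'(v))^T$ maximizes the concave function

$$
\ell_n(\boldsymbol\xi)=\frac1{nh}\sum_{j=1}^J\sum_{i=1}^n\int K_{ij}\Big[\boldsymbol\xi^T\mathbf X^*_{ij}-\log\Big\{h^{-1}\sum_{l=1}^nK_{lj}Y_{lj}\exp(\boldsymbol\xi^T\mathbf X^*_{lj})\Big\}\Big]dN_{ij}.\tag{2}
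$$

Terms with $K_{ij}=0$ are zero.

2.2. *Assumptions and notation.* Let $\mu_k=\int w^kK(w)\,dw$ and $\nu_k=\int w^kK^2(w)\,dw$. Let $f_j(t,\cdot)$ be the density of $V_{1j}(t)$, and define

$$
s_j(t,\mathbf b,u)=f_j(t,u)\,E\{Y_{1j}(t)\exp(\mathbf b^T\mathbf Z_{1j}(t))\mid V_{1j}(t)=u\}.
$$

With $\mathbf Z^{\otimes k}=1,\mathbf Z,\mathbf Z\mathbf Z^T$ for $k=0,1,2$, set

$$
\mathbf a_{jk}(t)=f_j(t,v)\,E\{Y_{1j}(t)e^{r_{1j}(t)}\mathbf Z_{1j}(t)^{\otimes k}\mid V_{1j}(t)=v\},
$$

$$
\boldsymbol\Gamma^{-1}=\sum_{j=1}^J\int\Big(\mathbf a_{j2}-\frac{\mathbf a_{j1}\mathbf a_{j1}^T}{a_{j0}}\Big)d\Lambda_{0j},\qquad
\mathbf Q_2=\sum_{j=1}^J\int\begin{pmatrix}\mathbf a_{j2}&\mathbf a_{j1}\\ \mathbf a_{j1}^T&a_{j0}\end{pmatrix}d\Lambda_{0j}.
$$

We impose the following conditions, for every $j$.

(i) $K$ is a bounded symmetric probability density with compact support.

(ii) $\boldsymbol\beta_0$ and $g_0$ are twice continuously differentiable near $v$.

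(iii) $nh\to\infty$, $nh^5$ is bounded and $\Lambda_{0j}(\tau)<\infty$.

(iv) For some $\varepsilon>0$, $s_j(t,\mathbf b,u)$ is bounded on the set $t\in[0,\tau]$, $\|\mathbf b-\boldsymbol\beta_0(v)\|\le\varepsilon$, $|u-v|\le\varepsilon$. For each such $(t,\mathbf b)$ it is continuous in $u$ at $v$. Also, $\inf_ts_j(t,\boldsymbol\beta_0(v),v)>0$.

(v) The matrix $\boldsymbol\Gamma^{-1}$ is positive definite and $\mathbf Q_2$ is nonsingular.

These are weakened forms of conditions (i), (ii), (v), (vi) and (vii) of [3], respectively. In particular, condition (vi) there requires $s_{j0}=e^gs_j$ to be jointly continuous and bounded away from zero as the parameter ranges over a set $\mathbf C$. That set is not specified in [3]; we take it to be a neighborhood of the true value, as in Condition D of [1]. Our condition (iv) then follows by compactness. The bounded-covariate condition (x) of [3] is not used.

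2.3. *Asymptotic properties.* Let $\mathbf H=\operatorname{diag}(\mathbf I_p,h\mathbf I_{p+1})$ and

$$
\mathbf d=\tfrac12\mu_2(\boldsymbol\beta_0''(v)^T,\mathbf 0^T,0)^T,\qquad
\mathbf A=\operatorname{diag}(\boldsymbol\Gamma^{-1},\mu_2\mathbf Q_2),\qquad
\mathbf D=\operatorname{diag}(\nu_0\boldsymbol\Gamma^{-1},\nu_2\mathbf Q_2).
$$

Since $\mathbf Q_2$ is nonnegative definite, $\mathbf A$ is positive definite. With $\bar{\mathbf z}_j(t)=\mathbf a_{j1}(t)/a_{j0}(t)$, define

$$
\mathbf U_{ij}=((\mathbf Z_{ij}-\bar{\mathbf z}_j)^T,\ W_{ij}\mathbf Z_{ij}^T,\ W_{ij})^T,\qquad
\mathbf B_{nij}=h^{-1}\int K_{ij}\mathbf U_{ij}\,dM_{ij},
$$

$$
\mathbf S_n=\Big(\frac hn\Big)^{1/2}\sum_{i=1}^n\sum_{j=1}^J\mathbf B_{nij},\qquad
\boldsymbol\Pi_{0n}=\sum_{j\ne l}hE\,\mathbf B_{n1j}\mathbf B_{n1l}^T.
$$

THEOREM 1 (Asymptotic normality). *Under conditions* (i)–(v), *$\ell_n$ has a maximizer with probability tending to one, and any maximizer satisfies*

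$$
\sqrt{nh}\,\{\mathbf H(\hat{\boldsymbol\xi}-\boldsymbol\xi_0)-h^2\mathbf d\}=\mathbf A^{-1}\mathbf S_n+o_P(1).\tag{3}
$$

*The matrices $\boldsymbol\Pi_{0n}$ are bounded. If $\boldsymbol\Pi_{0n}\to\boldsymbol\Pi_0$ and $\boldsymbol\Pi=\mathbf D+\boldsymbol\Pi_0$, then $\mathbf S_n\xrightarrow{\mathcal L}N(\mathbf 0,\boldsymbol\Pi)$ and*

$$
\sqrt{nh}\,\{\mathbf H(\hat{\boldsymbol\xi}-\boldsymbol\xi_0)-h^2\mathbf d\}\xrightarrow{\mathcal L}N(\mathbf 0,\mathbf A^{-1}\boldsymbol\Pi\mathbf A^{-1}).\tag{4}
$$

*The same holds along any subsequence on which $\boldsymbol\Pi_{0n}$ converges.*

The pointwise part of Theorem 1 of [3] and the score limit in Theorem 2 of [3] now come as consequences.

COROLLARY 1. *Under conditions* (i)–(v), *$\mathbf H(\hat{\boldsymbol\xi}-\boldsymbol\xi_0)\xrightarrow{P}\mathbf 0$ and*

$$
\sqrt{nh}\,\{\mathbf H^{-1}\ell_n'(\boldsymbol\xi_0)-h^2\mathbf A\mathbf d\}=\mathbf S_n+o_P(1).
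$$

REMARK 1. Display (4) is Theorem 3 of [3] with its misprints corrected. The bias constant is printed there as $\nu_2$, whereas the end of the proof in [3], like Theorem 2 of [7], gives $\mu_2$. The time integrals of $\mathbf a_{jk}$ must be taken against $d\Lambda_{0j}$, as in [7]. Corollary 1 gives the correct scaling of the score.

REMARK 2. In [3], $\boldsymbol\Pi_0$ is defined as the limit of $\boldsymbol\Pi_{0n}$, and the Cauchy–Schwarz inequality is cited for its existence. That inequality gives only boundedness. Example 2 shows that the limit can fail to exist, so its existence has to be read as part of the statement. The representation (3) holds regardless.

**3. Examples.**

EXAMPLE 1. Suppose that the $V_{ij}$ do not depend on time and that each pair $(V_{1j},V_{1l})$, $j\ne l$, has a bounded density. Then $\mathbf B_{n1j}\mathbf B_{n1l}^T$ vanishes outside an event of probability $O(h^2)$. Hölder's inequality and the bound $E\|\mathbf B_{n1j}\|^4=O(h^{-3})$, proved in (14) below, give $\boldsymbol\Pi_{0n}=O(h\cdot h\cdot h^{-3/2})\to\mathbf 0$. The limit law is therefore the same as for independent members. This phenomenon is known for related kernel estimators; see Cai, Fan, Jiang and Zhou [2] and Yu and Lin [16].

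EXAMPLE 2. Take $J=2$, $p=1$, $\tau=1$, $v=0$, $\beta_0=g_0=0$, $\lambda_{0j}=1$ and no censoring. Let $V$ be uniform on $[-1,1]$, $T$ standard exponential and $\chi$ a fair random sign, all independent. Both members have exposure $V$ and failure time $T$. Their covariates are $2+\chi$ and $2+\sigma(V)\chi$, where $\sigma(u)=(-1)^k$ for $2^{-k-1}<|u|\le2^{-k}$ and $\sigma(0)=1$.

The two members have the same smooth marginal model, and the regularity conditions hold with $K=\frac12I_{[-1,1]}$ and $h=n^{-1/5}$. Put $c=1-e^{-1}$. Then $\bar z_j=2$, $\Gamma^{-1}=c$ and $EM_{1j}(1)^2=c$, so the first diagonal entry of $\mathbf D+\boldsymbol\Pi_{0n}$ is

$$
\frac c2\Big\{1+\int_0^1\sigma(hw)\,dw\Big\}.
$$

For $n=32^k$ the integral equals $(-1)^k/3$. By Theorem 1, $\sqrt{nh}\,\hat\beta(0)$ has limiting variance $2/(3c)$ along even $k$ and $1/(3c)$ along odd $k$. It has no limit law along the full sequence.

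**4. Concluding remarks.** The likelihood expansion below is carried out for one $j$ at a time. Dependence within a cluster enters only at the last step, through the ordinary central limit theorem for independent clusters. The risk-set averages are examined at one time point at a time, which is why no regularity of the covariate paths beyond predictability is needed. Our results concern a fixed $v$; we do not treat uniform consistency in $v$ or estimation of the baseline hazard.

**5. Proofs.** Apart from classical limit theorems, we use three standard facts.

(F1) For independent centered variables and $1\le q\le2$, $E|\sum_iT_i|^q\le2\sum_iE|T_i|^q$ (von Bahr and Esseen [14]).

(F2) For fixed $j$ and predictable $H_i$,
$$E\Big(\sum_i\int H_i\,dM_{ij}\Big)^2=E\sum_i\int H_i^2Y_{ij}e^{r_{ij}}\,d\Lambda_{0j}$$
when the right side is finite, and the integrals then have mean zero [8]. Also, $E(\int H_i\,dM_{ij})^4\le CE(\int H_i^2\,dN_{ij})^2$ by the Burkholder–Davis–Gundy inequality ([10], Chapter 26).

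(F3) If random concave functions on $\mathbb R^k$ converge in probability at each point to a finite nonrandom function, they converge uniformly on compact sets in probability ([1], Theorem II.1; [9], Lemma 1).

Put $m=nh$. By (iii), $m\to\infty$ and $h\to0$. Throughout, $n$ is large and $C$ denotes constants free of $n$ and $t$. We fix $j$ and omit it until the members of a cluster are combined, writing $\Lambda$ for $\Lambda_{0j}$. For processes $\phi_1,\dots,\phi_n$, define the process

$$
\langle\phi\rangle=\frac1m\sum_{i=1}^nK_iY_ie^{r_i}\phi_i .
$$

Let $\kappa=\varepsilon/\sqrt p$. Since $e^{\kappa\|\mathbf z\|}\le\sum_{k=1}^p(e^{\varepsilon z_k}+e^{-\varepsilon z_k})$, condition (iv) gives

$$
f(t,u)E[Y_1\exp\{\boldsymbol\beta_0(v)^T\mathbf Z_1+\kappa\|\mathbf Z_1\|\}\mid V_1=u]\le C,\qquad|u-v|\le\varepsilon.\tag{5}
$$

Hence the $\mathbf a_k(t)$ are bounded, and so is $\bar{\mathbf z}(t)$, because $\inf_ta_0(t)>0$. Fix $\delta\in(0,1)$ with $\delta(\|\boldsymbol\beta_0(v)\|+2)<\kappa$, and put $G_i=\exp(\delta\|\mathbf Z_i\|)$. When $K_1>0$ we have $|V_1-v|\le Ch$, so $\boldsymbol\beta_0(V_1)$ is uniformly close to $\boldsymbol\beta_0(v)$. Integrating (5) over this window yields

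$$
E\{I(K_1>0)Y_1(e^{r_1}G_1)^q\}\le Ch,\qquad q=1,\ 1+\delta.\tag{6}
$$

Call a sequence of processes $R_n$ *negligible* if $R_n(t)\xrightarrow{P}0$ for each $t$ and $\|R_n\|\le C(1+\langle G\rangle)$. Linear combinations of negligible sequences, with bounded nonrandom coefficients, are negligible.

LEMMA 1. (a) *$\langle G\rangle$ is bounded in $L^{1+\delta}$, uniformly in $n$ and $t$. If $R_n$ is negligible, then $E\int\|R_n\|\,d\Lambda\to0$.*

(b) *If $\psi$ is a Borel function, bounded on the support of $K$, and $k=0,1,2$, then $\langle\psi(W)\mathbf Z^{\otimes k}\rangle-\mathbf a_k\int\psi K\,dw$ is negligible.*

PROOF. Let $\phi_i$ be a scalar function of $(W_i,\mathbf Z_i)$ with $|\phi_i|\le CG_i$ when $K_i>0$. By (6) and (F1),

$$
E|\langle\phi\rangle|\le C,\qquad E|\langle\phi\rangle-E\langle\phi\rangle|^{1+\delta}\le Cnh\,m^{-1-\delta}=Cm^{-\delta}.\tag{7}
$$

Taking $\phi=G$ proves the first claim. A negligible sequence is thus uniformly integrable at each $t$, so $E\|R_n(t)\|\to0$. As $E\|R_n(t)\|\le C$ and $\Lambda(\tau)<\infty$, dominated convergence finishes (a).

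For (b), by (7) it suffices to find the limit of the mean. With $u=v+hw$,

$$
E\langle\psi(W)\mathbf Z^{\otimes k}\rangle=\int\psi(w)K(w)\,e^{g_0(u)}\,\partial_{\mathbf b}^ks(t,\boldsymbol\beta_0(u),u)\,dw .
$$

By (5), the derivatives of $s(t,\cdot,u)$ up to order three are uniformly bounded on $\|\mathbf b-\boldsymbol\beta_0(v)\|\le\kappa/2$. By the Arzelà–Ascoli theorem, the pointwise convergence $s(t,\cdot,u)\to s(t,\cdot,v)$ in (iv) therefore holds uniformly on this ball, together with the first two derivatives. So the integrand converges boundedly to $\psi(w)K(w)\mathbf a_k(t)$. $\square$

The next lemma expands the likelihood when the true log relative risk is perturbed by $m^{-1/2}F_i$.

LEMMA 2. *Let $F_i=F_{ni}$ be predictable, with $|F_i|\le C(1+\|\mathbf Z_i\|)$ when $K_i>0$, and suppose that $\langle F\rangle\xrightarrow{P}0$ for each $t$. Put $\phi_i=m^{-1/2}F_i$ and $y=\log(\langle e^\phi\rangle/\langle1\rangle)$, with $y=0$ when $\langle1\rangle=0$. Then*

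$$
\Psi(F):=\sum_{i=1}^n\int K_i(\phi_i-y)\,dN_i=m^{-1/2}\sum_{i=1}^n\int K_iF_i\,dM_i-\frac12\int\langle F^2\rangle\,d\Lambda+o_P(1).
$$

PROOF. Substituting $dN_i=dM_i+Y_ie^{r_i}d\Lambda$ gives

$$
\Psi(F)=\sum_i\int K_i\phi_i\,dM_i-\sum_i\int K_iy\,dM_i-\int m\{\langle1\rangle y-\langle\phi\rangle\}\,d\Lambda.\tag{8}
$$

The process $y$ is predictable. By (F2), the middle term has second moment at most $CE\int m\langle1\rangle y^2\,d\Lambda$. In view of Lemma 1(a), it is enough to show that

$$
m\langle1\rangle y^2\quad\text{and}\quad m\{\langle1\rangle y-\langle\phi\rangle\}-\tfrac12\langle F^2\rangle\quad\text{are negligible.}\tag{9}
$$

Note that $|F_i|^ke^{2|\phi_i|}\le CG_i$ for $k\le3$ when $K_i>0$.

We first check the domination. Jensen's inequality and $\log x\le x-1$ give

$$
\langle\phi\rangle\le\langle1\rangle y\le\langle e^\phi-1\rangle.\tag{10}
$$

It follows that

$$
0\le m\{\langle1\rangle y-\langle\phi\rangle\}\le m\langle e^\phi-1-\phi\rangle\le\langle F^2e^{|\phi|}\rangle\le C\langle G\rangle.
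$$

It also follows from (10) that $\langle1\rangle|y|\le\langle|\phi|e^{|\phi|}\rangle$. The Cauchy–Schwarz inequality then gives $m\langle1\rangle y^2\le\langle F^2e^{2|\phi|}\rangle\le C\langle G\rangle$. These bounds also show that all integrals in (8) are well defined.

Now fix $t$. Since $\langle G\rangle=O_P(1)$ and $\langle F\rangle=o_P(1)$, Taylor's formula for the exponential gives

$$
\langle e^\phi-1\rangle=\langle\phi\rangle+\frac{\langle F^2\rangle}{2m}+O_P(m^{-3/2})=o_P(m^{-1/2}).
$$

By Lemma 1(b), $\langle1\rangle\xrightarrow{P}a_0(t)>0$. Thus $y=\log\{1+\langle e^\phi-1\rangle/\langle1\rangle\}$ is $o_P(m^{-1/2})$, and $\langle1\rangle y=\langle e^\phi-1\rangle+o_P(m^{-1})$. Both quantities in (9) therefore tend to zero in probability. $\square$

PROOF OF THEOREM 1. For $\boldsymbol\zeta\in\mathbb R^{2p+1}$, put

$$
\boldsymbol\xi(\boldsymbol\zeta)=\boldsymbol\xi_0+\mathbf H^{-1}(h^2\mathbf d+m^{-1/2}\boldsymbol\zeta),\qquad L_n(\boldsymbol\zeta)=m\{\ell_n(\boldsymbol\xi(\boldsymbol\zeta))-\ell_n(\boldsymbol\xi(\mathbf 0))\}.
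$$

The function $L_n$ is concave, and its maximizers are the possible values of the left side of (3). We proceed in three steps.

(a) *Quadratic expansion.* Fix $\boldsymbol\zeta$, and let $c_i=\boldsymbol\beta_0''(v)^T\mathbf Z_i+g_0''(v)$. By (ii), when $K_i>0$,

$$
r_i=g_0(v)+\boldsymbol\xi_0^T\mathbf X_i^*+h^2(\tfrac12W_i^2c_i+\rho_i),\qquad|\rho_i|\le\epsilon_n(1+\|\mathbf Z_i\|),
$$

for constants $\epsilon_n\to0$. Define

$$
F_i^0=-(nh^5)^{1/2}\{\tfrac12(W_i^2-\mu_2)c_i+\rho_i\},\qquad F_i^{\boldsymbol\zeta}=F_i^0+\boldsymbol\zeta^T\mathbf U_i.
$$

If $\boldsymbol\zeta_1$ denotes the first $p$ coordinates of $\boldsymbol\zeta$, then

$$
\boldsymbol\xi(\boldsymbol\zeta)^T\mathbf X_i^*=r_i+m^{-1/2}F_i^{\boldsymbol\zeta}+\{m^{-1/2}\boldsymbol\zeta_1^T\bar{\mathbf z}-g_0(v)-\tfrac12h^2\mu_2g_0''(v)\}.
$$

The term in braces does not depend on $i$ and cancels in (2). Hence the $j$th members contribute exactly $\Psi(F^{\boldsymbol\zeta})-\Psi(F^0)$ to $L_n(\boldsymbol\zeta)$.

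We have $\mathbf a_1=a_0\bar{\mathbf z}$, and by the symmetry of $K$,

$$
\int wK\,dw=\int(w^2-\mu_2)K\,dw=\int w(w^2-\mu_2)K\,dw=0.
$$

The terms involving $\rho_i$ are bounded by $C\epsilon_n\langle G\rangle$, since $nh^5$ is bounded. Lemma 1 therefore shows that

$$
\langle\mathbf U\rangle,\quad\langle F^0\rangle\quad\text{and}\quad\langle\mathbf UF^0\rangle\quad\text{are negligible.}\tag{11}
$$

The last of these is the orthogonality that identifies $h^2\mathbf d$ as the bias. Restoring $j$, and using $\mu_1=\nu_1=0$, the same lemma gives

$$
\sum_j\int\langle\mathbf U\mathbf U^T\rangle_j\,d\Lambda_{0j}\to\mathbf A,\qquad\sum_j\int\langle K(W)\mathbf U\mathbf U^T\rangle_j\,d\Lambda_{0j}\to\mathbf D\qquad\text{in }L^1.\tag{12}
$$

By (11), Lemma 2 applies to both $F^{\boldsymbol\zeta}$ and $F^0$. Subtract the two expansions, using

$$(F^{\boldsymbol\zeta})^2-(F^0)^2=(\boldsymbol\zeta^T\mathbf U)^2+2\boldsymbol\zeta^T\mathbf UF^0,$$

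and sum over $j$. By (11) and (12),

$$
L_n(\boldsymbol\zeta)=\boldsymbol\zeta^T\mathbf S_n-\tfrac12\boldsymbol\zeta^T\mathbf A\boldsymbol\zeta+o_P(1).\tag{13}
$$

(b) *Asymptotic normality of $\mathbf S_n$.* The vectors $\sum_j\mathbf B_{nij}$, $i=1,\dots,n$, are independent, identically distributed and centered. By (F2) and (12),

$$
\sum_jhE\,\mathbf B_{n1j}\mathbf B_{n1j}^T=\sum_jE\int\langle K(W)\mathbf U\mathbf U^T\rangle_j\,d\Lambda_{0j}\to\mathbf D.
$$

Thus $\operatorname{Var}\mathbf S_n=\mathbf D+\boldsymbol\Pi_{0n}+o(1)$. The Cauchy–Schwarz inequality shows that $\boldsymbol\Pi_{0n}$ is bounded, so $\mathbf S_n=O_P(1)$.

Since $N_{1j}$ jumps at most once, $(\int H^2dN_{1j})^2=\int H^4dN_{1j}$ for any $H$. Hence (F2) and (6) give

$$
E\|\mathbf B_{n1j}\|^4\le Ch^{-4}E\int K_{1j}^4\|\mathbf U_{1j}\|^4Y_{1j}e^{r_{1j}}\,d\Lambda_{0j}\le Ch^{-3}.\tag{14}
$$

The Lyapunov sum for $\mathbf S_n$ is therefore at most $Cn(h/n)^2h^{-3}=C/m\to0$. So $\mathbf S_n\xrightarrow{\mathcal L}N(\mathbf 0,\mathbf D+\boldsymbol\Pi_0)$ along any sequence on which $\boldsymbol\Pi_{0n}\to\boldsymbol\Pi_0$.

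(c) *Location of the maximizer.* This is the argument of [9] and [12]. Applying (F3) to $L_n(\boldsymbol\zeta)-\boldsymbol\zeta^T\mathbf S_n$ shows that (13) holds uniformly on compact sets. Put $\boldsymbol\zeta_n=\mathbf A^{-1}\mathbf S_n=O_P(1)$. For each $\eta>0$, uniformly in $\|\mathbf x\|=\eta$,

$$
L_n(\boldsymbol\zeta_n+\mathbf x)-L_n(\boldsymbol\zeta_n)=-\tfrac12\mathbf x^T\mathbf A\mathbf x+o_P(1).
$$

With probability tending to one this is negative on the whole sphere. By concavity, $L_n$ then attains its maximum, and every maximizer lies within $\eta$ of $\boldsymbol\zeta_n$. This proves (3), and (4) follows from step (b). $\square$

PROOF OF COROLLARY 1. Consistency is immediate from (3). For a unit vector $\mathbf e$ and $\eta>0$, concavity gives

$$
\frac{L_n(\boldsymbol\zeta+\eta\mathbf e)-L_n(\boldsymbol\zeta)}{\eta}\le\mathbf e^TL_n'(\boldsymbol\zeta)\le\frac{L_n(\boldsymbol\zeta)-L_n(\boldsymbol\zeta-\eta\mathbf e)}{\eta}.
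$$

Use the uniform version of (13), letting $n\to\infty$ and then $\eta\to0$. This yields $L_n'(\boldsymbol\zeta)=\mathbf S_n-\mathbf A\boldsymbol\zeta+o_P(1)$, uniformly on compact sets. At the bounded point $\boldsymbol\zeta=-(nh^5)^{1/2}\mathbf d$ we have $\boldsymbol\xi(\boldsymbol\zeta)=\boldsymbol\xi_0$ and $L_n'(\boldsymbol\zeta)=m^{1/2}\mathbf H^{-1}\ell_n'(\boldsymbol\xi_0)$, which gives the result. $\square$
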